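\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ol}{\overline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Chains of orbits and Gromov-Witten invariants]{Chains of $\CC^*$--orbits and Gromov-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anca and Andrei Musta\c{t}\u{a} reduced the Gromov-Witten theory of a smooth projective variety with $\CC^*$ action to that of its fixed locus, by computing the contribution of chains of orbits to the virtual localization formula. We give a short proof of their result. One affine cover of the universal chain yields the moduli space, its virtual class and the Euler class of its virtual normal bundle, for all types of chains at once and without the extension hypothesis of their closed formula.
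\end{abstract}

\maketitle

\section{Introduction}

Torus localization was brought into Gromov-Witten theory by M.~Kontsevich \cite{K}, and T.~Graber and R.~Pandharipande \cite{GP} extended it to virtual classes. For a smooth projective variety $X$ with an action of $T=\CC^*$, their formula reads
\[ [\ol{M}_{g,n}(X,\beta)]^{vir}= i_*\sum_F \frac{[F]^{vir}}{e(N_F^{vir})}, \]
where $F$ runs over the components of the fixed locus. When a torus acts with finitely many orbits of dimension at most one, this is an explicit sum over graphs (see \cite{LS}). The orbits of a general $\CC^*$ action move in families and break into chains. An edge of a graph then stands for a moduli space $M_\omega$ of chains, which can be singular and of excess dimension.

The contribution of these spaces was determined by Anca and Andrei Musta\c{t}\u{a} in \cite{MM}. Their result has three parts:
\begin{itemize}
\item[(1)] $M_\omega$ is obtained by fibre products from the stacky GIT quotients of $X$, the weighted blow-ups relating them, and the quotients of the Bialynicki-Birula strata;
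\item[(2)] $[M_\omega]^{vir}$ is the corresponding refined intersection class;
\item[(3)] $N^{vir}_\omega$ and its Euler class are given by explicit formulas in the weight spaces of the normal bundle of $X^T$.
\end{itemize}
Their proof takes place inside moduli spaces of weighted stable maps. It builds inverse systems of moduli spaces, of universal curves and of birational models of $X$, and follows the tangent bundle of $X$ through them, using the Chern classes of weighted blow-ups from \cite{MM12}. Part (2) is quoted from \cite[Theorem 6.3]{M}. The generic orbit class is treated first, and three further cases are derived from it.

We prove all three parts from one observation. The moment map increases along a chain, so a chain crosses each wall once. Hence the points of the chain which are semistable for the $j$-th wall form an affine curve $U_j$ with equation $xy=q$, and consecutive curves $U_j$, $U_{j+1}$ meet in a single orbit $P_j$. A map from the chain is a compatible collection of maps from the $U_j$, which is (1). By Mayer--Vietoris,
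\[ R\pi_*f^*\cT_X=\sum_j H^0(U_j,f^*\cT_X)-\sum_j H^0(P_j,f^*\cT_X) \]
in each weight. In weight zero this gives (2). In the other weights, a count of monomials in $x$ and $y$ gives (3). The target is never blown up, and no weighted stable maps or Chern classes of weighted blow-ups occur. We neither use nor reprove the auxiliary results of \cite{MM} on those objects.

The closed formula \cite[Theorem 4.4]{MM} assumes that certain bundles extend from the boundary to all of $M_\omega$. Theorem \ref{main} below needs no such assumption. It specializes to that formula in Corollary \ref{generic}, with the corrections listed in Remark \ref{misprints}.

Several ingredients have earlier sources. The closest is \cite[Section 2]{M}, where Andrei Musta\c{t}\u{a} attaches to each wall a functor of equivariant maps from non-compact toric varieties, and glues these functors by fibre products. The idea behind Theorem \ref{gluing} is his; he represents the functors by means of weighted stable maps. We use instead V.~Drinfeld's space of equivariant maps from hyperbolas \cite{D}, and reprove its existence and smoothness in the elementary affine case. Lemma \ref{siebert} is due to B.~Siebert \cite{S}. Filtering by the order of the pole along an unstable stratum is a standard device, used for example by C.~Teleman \cite{Te}. Chains of orbits also appear in \cite[Section 7.3]{MO} and in the study of Chow quotients \cite{Th,ORSW}. What we add is the computation of the whole virtual tangent complex from the cover $\{U_j\}$, and the unconditional formula that results.

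Section 2 fixes the notation and carries out the usual reduction to the spaces $M_\omega$. Section 3 proves (1), and Section 4 proves (2) and (3).

\section{Fixed stable maps and chains of orbits}

Let $X$ be a smooth complex projective variety with a nontrivial action of $T=\CC^*$. Chow groups have rational coefficients, $t$ is the equivariant parameter and $e$ is the equivariant Euler class. Test schemes are of finite type over $\CC$. Choose an equivariant embedding $X\subset\PP^N$, with
\[ u\cdot[v_0:\dots:v_N]=[u^{d_0}v_0:\dots:u^{d_N}v_N]. \]

\begin{notation}
For $v\in X$, let $\mu_0(v)$ and $\mu_\infty(v)$ be the least and the greatest $d_i$ with $v_i\neq0$. On $X^T$ they agree with the moment map $\mu$. In general they are the values of $\mu$ at the limits of $u\cdot v$ for $u\to0$ and $u\to\infty$. Let $i_0<\dots<i_k$ be the values of $\mu$ on $X^T$, and put
\begin{gather*}
X_j^+=\{\mu_0=i_j\},\qquad X_j^-=\{\mu_\infty=i_j\},\qquad X_j=X_j^+\cap X_j^-,\\
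X_j^{ss}=\{\mu_0\le i_j\le\mu_\infty\},\qquad X_j^s=X_j^{ss}\cap X_{j+1}^{ss}.
\end{gather*}
Thus $X^{ss}_j$ is the semistable locus for the wall $i_j$, and $X^s_j$ is the stable locus for the chamber $(i_j,i_{j+1})$. The normal bundle $\cN$ of $X^T$ splits over $X_j$ as $\cN_j^+\oplus\cN_j^-$, where $\cN_j^\pm=\bigoplus_{w>0}Q^\pm_{w,j}$ and $Q^\pm_{w,j}$ has weight $\pm w$.

A \emph{chart of level $j$} is a set $X_\sigma=\{\sigma\neq0\}\subset X$, where $\sigma$ is a form of positive degree with $\sigma(u\cdot v)=u^{i_j\deg\sigma}\sigma(v)$. Charts are invariant and affine.
\end{notation}

\begin{lemma}\label{charts}
a) We have $X^s_{j-1}=X_j^{ss}\setminus X_j^+$ and $X^s_j=X_j^{ss}\setminus X_j^-$. For $j'\le j$ we have $X^{ss}_{j'}\cap X^{ss}_{j+1}\subset X^s_j$.

b) The union of the charts of level $j$ is $X_j^{ss}$. A point of $X_j^\pm$ lies in such a chart if and only if its limit in $X_j$ does.
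\end{lemma}

\begin{proof}
Part a) holds because $\mu_0$ and $\mu_\infty$ take values in $\{i_0,\dots,i_k\}$. In b), the forms $\sigma$ are the combinations of monomials whose variables have average weight $i_j$. Some such monomial is nonzero at $v$ exactly when $v\in X_j^{ss}$. On $X_j^\pm$ these monomials vanish unless all their variables have weight $i_j$, and the limit is obtained by setting the other variables equal to zero.
\end{proof}

A family in the fixed substack of $\ol{M}_{g,n}(X)=\coprod_\beta\ol{M}_{g,n}(X,\beta)$ is a family of stable maps $(\pi:C\to S,\ f:C\to X)$ such that $f$ is equivariant for an action of a finite cover of $T$ on the marked curve $C/S$. By stability the action is unique. We measure weights with respect to $T$, so they are rational numbers.

A component of a fibre which is mapped into $X^T$ is fixed pointwise, again by stability. Any other component is a $\PP^1$ without special points outside $\{0,\infty\}$, on which $f(z)=z^\rho\cdot v$. Here $\rho$ is a positive rational number, and $v$ is fixed by the subgroup $\ZZ_m\subset T$, where $m$ is the denominator of $\rho$. We call $\rho$ the \emph{speed} of the component. The tangent weights at $0$ and $\infty$ are $1/\rho$ and $-1/\rho$.

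\begin{definition}
Let $\omega=(a,b,\rho)$ with $0\le a<b\le k$ and $\rho\in\QQ_{>0}$. The space $M_\omega$ is the locus in $\ol{M}_{0,2}(X)^T$ where:
\begin{itemize}
\item the curve is a chain of components of speed $\rho$, the point $\infty$ of each being attached to the point $0$ of the next;
\item the marked points $s_0$, $s_\infty$ are the two ends of the chain, and are mapped to $X_a$ and $X_b$ respectively.
\end{itemize}
\end{definition}

The spaces $M_{\omega,2}$ of \cite{MM} are the open and closed parts of these obtained by prescribing the curve class and the components of $X_a$, $X_b$. The main space $M_{(0,k)}(X)$ of \cite{MM} is the case $\omega=(0,k,1)$.

Call a node of a fixed map a \emph{cut node} if its two tangent weights have nonzero sum. Separate the curve at the cut nodes. Every remaining node joins either two pointwise fixed components, or the points $\infty$ and $0$ of two components of equal speed. So each piece is a stable map to $X^T$ or a chain as above. An end of a chain is \emph{free} if it is neither a cut node nor a marked point. Let $\Gamma$ be the graph recording the pieces and their types, the cut nodes and the marked points. Let $F_\Gamma$ be the fibre product of the spaces $\ol{M}_{g',n'}(X^T)$ and $M_\omega$ of the pieces, over one copy of $X^T$ for each cut node.

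\begin{proposition}
The stack $\ol{M}_{g,n}(X)^T$ is the disjoint union of the quotients $[F_\Gamma/\mathrm{Aut}\,\Gamma]$. In particular $M_\omega$ is open and closed in $\ol{M}_{0,2}(X)^T$.
\end{proposition}

\begin{proof}
In a fixed family over $S$, the smoothing parameter of a cut node is a function of nonzero weight on $S$, so it vanishes. Thus, \'etale locally on $S$, the whole family separates into pieces. The fixed locus of a diagonalizable group in the smooth part of $\pi$ is smooth over $S$. Hence smooth fixed points of a fibre extend to local sections, along which $\mu$ and the tangent weight are constant. This makes the type of each piece locally constant. The same smoothness shows that such a group acts trivially on a family if it acts trivially on the fibres, so the pointwise fixed pieces map to $X^T$. Gluing the pieces reverses the construction.
\end{proof}

\subsection{Reduction of the Gromov-Witten invariants}

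All our Deligne-Mumford stacks are quotients of quasi-projective schemes by linearized actions. Perfect complexes on them therefore have global resolutions, and have classes in the $K$-group of vector bundles.

\begin{lemma}[{Siebert \cite[Section 4]{S}}]\label{siebert}
Two perfect obstruction theories on such a stack which have the same class in $K$-theory define the same virtual class.
\end{lemma}

\begin{proof}
Let $[E_0\to E_1]$ and $[F_0\to F_1]$ be their duals. The intrinsic normal cone is $\mathfrak C=[C_E/E_0]=[C_F/F_0]$ for cones $C_E\subset E_1$ and $C_F\subset F_1$ (see \cite{BF}). The cone $C=C_E\times_{\mathfrak C}C_F$ is an extension of $C_E$ by $F_0$, and of $C_F$ by $E_0$. By \cite[Example 4.1.6]{F} the Segre classes satisfy
\[ c(E_0)\cap s(C_E)=c(E_0)c(F_0)\cap s(C)=c(F_0)\cap s(C_F). \]
Multiplying by $c(E_1-E_0)=c(F_1-F_0)$ gives $c(E_1)\cap s(C_E)=c(F_1)\cap s(C_F)$. The two virtual classes are the parts of these classes in the expected dimension \cite[Example 4.1.8]{F}.
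\end{proof}

\begin{proposition}\label{graphs}
Write $\tau,\tau'$ for the tangent lines at a cut node, $\tau$ for the tangent line at a free end, and $\Delta$ for the product of diagonals of $X^T$ which defines $F_\Gamma$. The contribution of $F_\Gamma$ to the localization formula is
\[ \prod_{\text{cut nodes}}\frac{e(\cN)}{e(\tau\otimes\tau')}\prod_{\text{free ends}}e(\tau)\ \cap\
\Delta^!\left(\prod\frac{[\ol{M}_{g',n'}(X^T)]^{vir}}{e(R\pi_*f^*\cN)}\times\prod\frac{[M_\omega]^{vir}}{e(N^{vir}_\omega)}\right), \]
divided by $|\mathrm{Aut}\,\Gamma|$. The last two products run over the pieces of $\Gamma$.
\end{proposition}

\begin{proof}
The virtual tangent class of $\ol{M}_{g,n}(X)$ is
\begin{equation}\label{Tvir}
\cT^{vir}=R\pi_*f^*\cT_X+\cT_{\mathfrak M_{g,n}},
\end{equation}
where $\mathfrak M_{g,n}$ is the stack of prestable curves \cite{B}. Normalizing the cut nodes and marking the free ends gives
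\[ \cT^{vir}|_{F_\Gamma}=\sum_{\text{pieces}}\cT^{vir}+\sum_{\text{cut nodes}}(\tau\otimes\tau'-\cT_X)-\sum_{\text{free ends}}\tau. \]
The moving part yields the stated Euler classes. Restriction of sections to the marked points lifts the evaluation maps to the obstruction theories. So $F_\Gamma$ inherits an obstruction theory as a fibre product, and its virtual class is $\Delta^!$ of the product of the virtual classes \cite[Proposition 5.10]{BF}. The tangent class of this theory is the fixed part of the expression above, and Lemma \ref{siebert} applies.
\end{proof}

Integrals twisted by $e(R\pi_*f^*\cN)^{-1}$ are determined by the descendant invariants of $X^T$ and the Chern classes of the bundles $Q^\pm_{w,j}$, by \cite{CG}. It remains to find $M_\omega$, $[M_\omega]^{vir}$ and $e(N_\omega^{vir})$.

\section{A construction of the spaces $M_\omega$ by gluing}

Fix $\omega=(a,b,\rho)$, and let $m$ be the denominator of $\rho$. The locus $X'=X^{\ZZ_m}$ is smooth, contains $X^T$, and carries the action $u*v=u^\rho\cdot v$. In a family of chains of speed $\rho$, the cover of $T$ acts on all fibres through one character. The kernel of this character acts trivially on the family, and acts on $X$ through $\ZZ_m$. So the map factors through $X'$, and $M_\omega$ parametrizes chains with the standard action $z\mapsto uz$ on each component, together with equivariant maps to $(X',*)$ which contract no component and send $s_0,s_\infty$ to $X_a,X_b$.

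Using the action $*$, define
\[ G_j=[(X^s_j\cap X')/T],\qquad Y_j^\pm=[((X_j^\pm\setminus X_j)\cap X')/T]. \]
The $G_j$ are the stacky GIT quotients of $X'$. They are smooth and proper.

\begin{definition}\label{walls}
Two line bundles $\tau_+,\tau_-$ on a scheme $S$ and a section $q$ of $\tau_+\otimes\tau_-$ define a \emph{hyperbola}
\[ H=\{(x,y)\in\tau_+\oplus\tau_-\,;\ xy=q\},\qquad u\cdot(x,y)=(ux,u^{-1}y). \]
Its open subsets $P_+=\{x\neq0\}$ and $P_-=\{y\ne0\}$ are $T$-torsors over $S$. For $a<j<b$, let $W_j$ be the stack of hyperbolas with an equivariant map $f:H\to X'$ such that
\[ f(P_-)\subset X^s_{j-1}\qquad\mbox{and}\qquad f(P_+)\subset X^s_j. \]
For $W_a$ we take $H=\tau_+$ instead, and require that $f$ send the zero section to $X_a$ and its complement $P_+$ to $X^s_a$. The stack $W_b$ is defined symmetrically, with $H=\tau_-$. Restriction to $P_-$ and $P_+$ gives morphisms $W_j\to G_{j-1}$ for $j>a$ and $W_j\to G_j$ for $j<b$.
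\end{definition}

The node of a singular fibre of $H$ is mapped to $X_j$: the condition on $P_-$ gives $\mu\ge i_j$ there, and the condition on $P_+$ gives $\mu\le i_j$. Hence $f(H)\subset X^{ss}_j$.

\begin{notation}
Weights continue to refer to the original action on $X$, so $\tau_\pm$ has weight $\pm1/\rho$. Let $U$ be $H$, or a torsor with an equivariant map $f$ to $X'$. We write $V_\nu(U)$ for the part of weight $\nu$ in the direct image of $f^*\cT_X$ on $S$. The scheme $U$ is affine and flat over $S$, and the weight spaces of its ring of functions are coherent. Therefore $V_\nu(U)$ is a vector bundle, compatible with base change. Since $(\cT_X|_{X'})^{\ZZ_m}=\cT_{X'}$, the bundle $V_0(U)$ consists of the invariant sections of $f^*\cT_{X'}$.
\end{notation}

Recall that the weighted blow-up of a filtration by ideals $I_1\supset I_2\supset\cdots$ is the stacky Proj of $\bigoplus_{n\geq 0}I_n$ (see \cite{MM12,QR}). Equivalently, put $I_n=\cO$ for $n\le0$, remove from $\Spec\bigoplus_{n\in\ZZ}I_nq^{-n}$ the common zeros of the summands with $n>0$, and divide by the torus which rescales $q$. The exceptional divisor is $q=0$.

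\begin{lemma}\label{local}
The stacks $W_j$ are smooth.

a) We have $W_a=Y_a^+$ and $W_b=Y_b^-$. For $a<j<b$, the morphisms $G_{j-1}\leftarrow W_j\to G_j$ are the weighted blow-ups along $Y_j^-$ and $Y_j^+$, with weights given by the action. Their exceptional divisor is the smooth stack
\[ E_j=\{q=0\}=Y_j^-\times_{X_j}Y_j^+. \]

b) In $K$-theory, $\cT_{W_j}=V_0(H)+\cO(E_j)-2\cO$ for $a<j<b$, and $\cT_{W_j}=V_0(H)-\cO$ for $j=a,b$. Also $\cT_{G_j}=V_0(P)-\cO$, where $P$ is the universal torsor.
\end{lemma}

\begin{proof}
Let $a<j<b$. Let $Z=\Spec A$ be the intersection of $X'$ with a chart of level $j$, graded so that $\alpha(u*v)=u^n\alpha(v)$ for $\alpha\in A_n$. By Lemma \ref{charts}, the open substacks $[(Z\cap X^s_{j-1})/T]$ cover $G_{j-1}$, and over such a substack $f$ maps all of $H$ to $Z$.

Trivialize $\tau_\pm$. Then $f$ is a graded homomorphism
\[ A\to\cO_S[x,y]/(xy-q),\qquad A_n\ni\alpha\mapsto
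\begin{cases}\tilde\alpha\,x^n& n\geq0,\\ \tilde\alpha\,y^{-n}& n\le0,\end{cases} \]
with $\tilde\alpha\in\cO_S$. A homogeneous presentation of $A$ shows that the pairs $(q,f)$ form an affine scheme $\widetilde Z$ of finite type, whose ring is generated by $q$ and the $\tilde\alpha$.

The morphism $q:\widetilde Z\to\AA^1$ is smooth. Indeed, $A$ is smooth, so the homomorphism lifts along any square-zero extension of an affine $S$ over $\AA^1$. The degree-preserving part of a lift is again a homomorphism, because the rest takes values in a homogeneous ideal of square zero. The relative tangent bundle consists of the derivations of degree zero, so it is $V_0(H)$. Thus $W_j$ is smooth over the stack $[\AA^1/T^2]$ of triples $(\tau_+,\tau_-,q)$, with relative tangent bundle $V_0(H)$. This gives b) for $W_j$, and the smoothness of $E_j$.

Where $q\neq0$ the hyperbola is a trivial torsor, and $f$ is determined by the arbitrary point $f(q,1)\in Z$. So $\cO(\widetilde Z)[q^{-1}]=A[q^{\pm1}]$, with $\tilde\alpha=q^{-n}\alpha$ for $n>0$ and $\tilde\alpha=\alpha$ for $n\le0$. By smoothness $q$ is not a zero divisor, hence
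\[ \cO(\widetilde Z)=\bigoplus_{n\in\ZZ}I_nq^{-n},\qquad I_n=A\cdot A_{\geq n}. \]
The zero set of $I_1$ is $Z\cap X_j^-$, by Lemma \ref{charts}. The condition on $P_-$ says that $f(q,1)\in X^s_{j-1}$. The condition on $P_+$ says that $f(1,q)\notin X_j^-$, that is, $\tilde\alpha\neq0$ for some $\alpha$ of positive degree. Changing the trivialization of $\tau_+$ rescales $q$ and leaves $f(q,1)$ unchanged. Dividing by this change therefore gives the weighted blow-up of $Z\cap X^s_{j-1}$ for the filtration $I_n$, and dividing by the change for $\tau_-$ descends it to $G_{j-1}$. These identifications agree on overlaps of charts, which are localizations at invariant functions. The morphism to $G_j$ is symmetric.

For $W_a$, replace the ring of the hyperbola by $\cO_S[x]$. The graded homomorphisms are the points of $\Spec A/(A_{<0})$. This scheme has support $Z\cap X_a^+$, and the same lifting argument shows that it is smooth with tangent bundle $V_0(H)$. This proves the statements on $W_a$, and by symmetry those on $W_b$. The ring $\cO_S[x^{\pm1}]$ gives the formula for $\cT_{G_j}$. Finally, a map from the cross $xy=0$ is a pair of maps from the axes which agree at the origin, so $E_j=Y_j^-\times_{X_j}Y_j^+$.
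\end{proof}

\begin{theorem}\label{gluing}
There is an isomorphism
\[ M_\omega\cong W_a\times_{G_a}W_{a+1}\times_{G_{a+1}}\dots\times_{G_{b-1}}W_b. \]
The universal chain is covered by the open sets $U_j=f^{-1}(X_j^{ss})$ with $a\le j\le b$, and $U_j$ is the pull-back of $H\to W_j$. The set $P_j=f^{-1}(X_j^s)$ is the pull-back of the universal torsor over $G_j$, and
\begin{equation}\label{overlap}
(U_a\cup\dots\cup U_j)\cap U_{j+1}=P_j.
\end{equation}
\end{theorem}

\begin{proof}
Take a family $(\pi:C\to S,f)$ in $M_\omega$. Equation (\ref{overlap}) follows from Lemma \ref{charts}a). The function $\mu$ increases strictly along the fixed points of a chain, from $i_a$ to $i_b$. So the $U_j$ cover $C$. A fibre of $U_j$ consists of the fixed point with $\mu=i_j$ and the orbits adjacent to it if there is such a point, and of one orbit otherwise.

By Lemma \ref{charts}b), such a fibre is contained in the preimage of a chart $X_\sigma$ of level $j$ as soon as it meets it. Thus $U_j=\{f^*\sigma\neq0\}$ over the open set $\pi(f^{-1}X_\sigma)$, and these open sets cover $S$. Since $f^*\cO(1)$ is relatively ample, $U_j$ is affine over $S$.

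Write $\pi_*\cO_{U_j}=\bigoplus B_n$. The algebra $B_0$ is flat and of finite type, and its fibres are one-dimensional vector spaces, so $B_0=\cO_S$. Each $B_n$ is then coherent and flat. For $a<j<b$, the description of the fibres shows that the $B_n$ are line bundles and that $B_{\pm1}^{\otimes n}\to B_{\pm n}$ is an isomorphism for $n>0$. Hence $U_j$ is the hyperbola with $\tau_\pm=B_{\pm1}^\vee$, where $q$ is the multiplication $B_1\otimes B_{-1}\to\cO_S$. Its torsors are $P_-=P_{j-1}$ and $P_+=P_j$. For $j=a$ or $b$ the $B_n$ of one sign vanish, and $U_j$ is a line bundle. We have obtained an $S$-point of the fibre product.

Conversely, an $S$-point of the fibre product consists of curves $U_j$ with maps to $X'$, and of compatible identifications of the torsor $P_+\subset U_j$ with $P_-\subset U_{j+1}$. Call this torsor $P_j$, and glue the $U_j$ successively according to (\ref{overlap}). This gives a flat family $C\to S$ with an equivariant map $f$ to $X'$. Locally on $S$, trivialize each $P_j$ by a coordinate $z_j$. Then $C$ is the closed subscheme of $S\times(\PP^1)^{b-a}$ defined by the bihomogeneous form of the equations
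\begin{equation}\label{model}
z_j=q_jz_{j-1},\qquad a<j<b.
\end{equation}
Indeed, this subscheme is covered by the open sets $\{z_{j-1}\neq0,\ z_j\neq\infty\}$, where one condition is omitted for $j=a,b$. On such a set $x=z_j$ and $y=1/z_{j-1}$ determine the other coordinates, and satisfy only $xy=q_j$.

So $C$ is a projective family of chains, with one node for each vanishing $q_j$. Every component of a fibre meets some $P_j$, so none is contracted. The node $q_j=0$ is mapped to $X_j$, which shows that $f^{-1}(X^{ss}_j)=U_j$. The two constructions are therefore mutually inverse.
\end{proof}

For $\omega=(0,k,1)$ we have $W_0=G_0$ and $W_k=G_{k-1}$. The theorem then presents $M_\omega$ as the inverse limit of the GIT quotients and their weighted blow-ups, as in \cite[Corollary 3.13]{MM}.

\begin{corollary}\label{curves}
The pull-back of $\cT_{\mathfrak M_{0,2}}$ to $M_\omega$ has weight zero, and its class is $\sum_{a<j<b}\cO(E_j)-(b-a)\cO$.
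\end{corollary}

\begin{proof}
Equations (\ref{model}) define the standard family of chains over $[\AA^{b-a-1}/T^{b-a}]$ (compare \cite{Li}), and $M_\omega\to\mathfrak M_{0,2}$ factors through this stack. Suppose that exactly $c$ of the $q_j$ vanish at a point. Its stabilizer $T^{c+1}$ is the automorphism group of the chain. The vanishing $q_j$ are coordinates transverse to its orbit. They are also the smoothing parameters of the nodes, which account for all deformations of the chain. So this stack is \'etale over $\mathfrak M_{0,2}$, and its tangent class is the one stated. The action on the chains comes from the diagonal of $T^{b-a}$, which acts trivially on the $q_j$ and on the Lie algebra.
\end{proof}

\section{Computation of the fixed and moving parts}

We omit pull-backs from the notation. Applying Mayer--Vietoris successively to (\ref{overlap}), we get in every weight $\nu$ an equality in the $K$-theory of $M_\omega$:
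\begin{equation}\label{MV}
(R\pi_*f^*\cT_X)_\nu=\sum_{j=a}^{b}V_\nu(U_j)-\sum_{j=a}^{b-1}V_\nu(P_j).
\end{equation}

\begin{proposition}\label{fixedpart}
Let $\Delta$ be the diagonal of $G_a\times\dots\times G_{b-1}$. Then
\[ [M_\omega]^{vir}=\Delta^![W_a\times\dots\times W_b]. \]
\end{proposition}

\begin{proof}
By Theorem \ref{gluing}, $M_\omega$ is a fibre product of smooth stacks. As such it has a perfect obstruction theory with tangent class $\sum\cT_{W_j}-\sum\cT_{G_j}$, whose virtual class is the right hand side \cite[Section 6]{BF}. By Lemma \ref{local}b) and (\ref{MV}), this tangent class equals
\[ (R\pi_*f^*\cT_X)_0+\sum_{a<j<b}\cO(E_j)-(b-a)\cO. \]
By Corollary \ref{curves} this is the fixed part of (\ref{Tvir}). Now apply Lemma \ref{siebert}.
\end{proof}

Let $\iota_j:E_j\to W_j$ be the inclusion. The bundles $Q^\pm_{w,j}$ are defined on $E_j$ for $a<j<b$, and on $W_j$ for $j=a,b$.

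\begin{proposition}\label{movingpart}
We have $N^{vir}_\omega=N_a+\dots+N_b$, where $N_j$ is the following equivariant class on $W_j$:
\begin{align*}
N_a&=\sum_{w>0}\Big(\sum_{0\le l<\rho w}Q^+_{w,a}\,\tau_+^{-l}-\sum_{0<l<\rho w}Q^-_{w,a}\,\tau_+^{l}\Big),\\
N_b&=\sum_{w>0}\Big(\sum_{0\le l<\rho w}Q^-_{w,b}\,\tau_-^{-l}-\sum_{0<l<\rho w}Q^+_{w,b}\,\tau_-^{l}\Big),\\
N_j&=-\iota_{j*}\sum_{w>0}\ \sum_{\substack{r\geq1,\ s\geq0\\ r+s<\rho w}}
\big(Q^+_{w,j}\,\tau_-^{r}\tau_+^{-s}+Q^-_{w,j}\,\tau_+^{r}\tau_-^{-s}\big)\qquad(a<j<b).
\end{align*}
\end{proposition}

\begin{proof}
By Corollary \ref{curves}, $N^{vir}_\omega$ is the sum of the classes (\ref{MV}) with $\nu\neq0$. Inverting the action exchanges the signs $+$ and $-$ and the ends $a$ and $b$, so it suffices to treat $\nu>0$. Write (\ref{MV}) as
\[ V_\nu(U_a)-\sum_{j=a+1}^{b}\big(V_\nu(P_{j-1})-V_\nu(U_j)\big). \]
Each term is pulled back from one smooth stack $W_j$, and we compute it there.

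Let $a<j<b$. Then $P_{j-1}$ is the complement in $H$ of the Cartier divisor $\{y=0\}$, which is the total space of $\tau_+$ over $E_j$. The $j$-th difference is thus the part of weight $\nu$ in the module of polar parts of sections of $f^*\cT_X$ along this divisor. Filter it by the order $r\geq1$ of the pole in $y$, and then by the order $s\geq0$ of vanishing in $x$. The graded piece belonging to the monomial $y^{-r}x^s$ is
\[ \iota_{j*}\big(\cT_X|_{X_j}\otimes\tau_-^r\tau_+^{-s}\big). \]
Both filtrations are finite in each weight, because the weights of the sections over $\{y=0\}$ are bounded above, and each step lowers weights by $1/\rho$. The factor $\tau_-^r\tau_+^{-s}$ has weight $-(r+s)/\rho$. So the summands of positive weight are those coming from $Q^+_{w,j}$ with $r+s<\rho w$.

For $j=b$ there is only the variable $y$, and the graded pieces are $\cT_X|_{X_b}\otimes\tau_-^r$ with $r\geq1$. For $V_\nu(U_a)$ there is only the variable $x$, and they are $\cT_X|_{X_a}\otimes\tau_+^{-s}$ with $s\geq0$. The summands of positive weight in the three cases are exactly the terms with $Q^+$ in the statement.
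\end{proof}

\begin{notation}
The underlying line bundles of $\tau_+^{-1}$ on $W_j$ and of $\tau_-$ on $W_{j+1}$ come from the same line bundle on $G_j$, associated with the universal torsor. Let $h_j$ be its non-equivariant first Chern class. Then the non-equivariant cotangent classes at the marked points and the boundary divisors are
\[ \psi_0=h_a,\qquad\psi_\infty=-h_{b-1},\qquad c_1(\cO(E_j))=h_{j-1}-h_j. \]
Put $p_Q(z)=\sum_i c_i(Q)z^{\rk Q-i}$, with non-equivariant Chern classes, and
\[ \Phi_j(h)=\prod_{w>0}\ \prod_{0\le l<\rho w}
\frac{p_{Q^+_{w,j}}\big((w-l/\rho)t+lh\big)}{p_{Q^-_{w,j}}\big(-(w-l/\rho)t-lh\big)}. \]
For $a<j<b$, regard $h_{j-1}$, $h_j$ and the Chern classes as indeterminates, and define a power series $\Psi_j$ in $t^{-1}$ by
\[ \frac{\Phi_j(h_j)}{\Phi_j(h_{j-1})}=1+(h_{j-1}-h_j)\Psi_j. \]
Its coefficients are polynomials, so it can be evaluated on $E_j$. This is done separately over each component of $X_j$. Finally, let $D_j\subset M_\omega$ be the preimage of $E_j$.
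\end{notation}

\begin{theorem}\label{main}
a) For every $\omega=(a,b,\rho)$,
\[ e(N^{vir}_\omega)=e(\cN_a^-)\,e(\cN_b^+)\,\frac{\Phi_a(\psi_0)}{\Phi_b(-\psi_\infty)}\prod_{a<j<b}\big(1+\iota_{j*}\Psi_j\big). \]

b) Let $a<j<b$, and suppose that the bundles $Q^\pm_{w,j}$ on $D_j$ are restrictions of classes $K^\pm_{w,j}$ in the $K$-theory of $M_\omega$. Let $\xi_j^\pm$ be divisor classes on $M_\omega$ with sum $-c_1(\cO(E_j))$, which restrict on $D_j$ to the non-equivariant cotangent classes $c_1(\tau_\pm^{-1})$ of the two branches. (One can always take $\xi_j^+=h_j$ and $\xi_j^-=-h_{j-1}$.) Then, on $M_\omega$,
\[ 1+\iota_{j*}\Psi_j=\frac{\Phi_j(\xi_j^+)}{\Phi_j(-\xi_j^-)}, \]
with $K^\pm_{w,j}$ in place of $Q^\pm_{w,j}$ on the right.
\end{theorem}

\begin{proof}
a) The formulas of Proposition \ref{movingpart} give directly
\[ e(N_a)=e(\cN_a^-)\,\Phi_a(h_a),\qquad e(N_b)=e(\cN_b^+)/\Phi_b(h_{b-1}). \]
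Let $a<j<b$, and put $\iota=\iota_j$ and $\delta=h_{j-1}-h_j$. Riemann--Roch without denominators \cite[Theorem 15.3]{F} says that, for a vector bundle $B$ on the smooth divisor $E_j$,
\[ c(\iota_*B)=1+\iota_*R,\quad\mbox{where}\quad c\big((1-\cO(-E_j))B\big)=1+\delta R \]
as universal power series. It applies here by \cite{EG}, since $W_j$ is the quotient of a smooth quasi-projective scheme by $T^2$. A class of rank zero and pure weight $\nu\neq0$ has Euler class $\sum_ic_i\,(\nu t)^{-i}$. So the same rule holds with $e$ in place of $c$ when $B$ has pure nonzero weight. It extends to sums and differences of such bundles, because $\iota_*R\cdot\iota_*R'=\iota_*(\delta RR')$.

Apply the rule to the class $B$ with $N_j=\iota_*B$ displayed in Proposition \ref{movingpart}. We have $\cO(-E_j)=\tau_+^{-1}\tau_-^{-1}$, and the terms with $r+s=l$ telescope:
\[ (1-\tau_+^{-1}\tau_-^{-1})\sum_{r=1}^{l}\tau_-^r\tau_+^{r-l}=\tau_-^l-\tau_+^{-l}. \]
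Therefore
\[ (1-\cO(-E_j))B=\sum_{w>0}\ \sum_{0\le l<\rho w}\Big(Q^+_{w,j}(\tau_+^{-l}-\tau_-^l)-Q^-_{w,j}(\tau_+^l-\tau_-^{-l})\Big). \]
Its Euler class is $\Phi_j(h_j)/\Phi_j(h_{j-1})$ as a universal series, so $e(N_j)=1+\iota_*\Psi_j$.

b) The class $\iota_*\Psi_j$ acts on a cycle $\gamma$ on $M_\omega$ by pushing $\Psi_j\cap\iota^!\gamma$ forward from $D_j$. Form the same series from $K^\pm_{w,j}$, with $\xi_j^+$ and $-\xi_j^-$ in place of $h_j$ and $h_{j-1}$. This is a class $\widetilde\Psi_j$ on $M_\omega$ which restricts to $\Psi_j$ on $D_j$. By the projection formula, $1+\iota_*\Psi_j$ acts as $1+\delta\widetilde\Psi_j$. This is the stated ratio, since $\delta=-\xi_j^--\xi_j^+$.
\end{proof}

\subsection{The class of the generic orbit}

For $\omega=(0,k,1)$ the bundles $\cN_0^-$ and $\cN_k^+$ vanish, and we obtain the formula of \cite[Theorem 4.4]{MM}.

\begin{corollary}\label{generic}
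Let $\omega=(0,k,1)$, and assume the hypothesis of Theorem \ref{main}b) for $0<j<k$. Then
\begin{align*}
e(N^{vir}_\omega)={}&\prod_{w>0}\prod_{l=0}^{w-1}p_{Q^+_{w,0}}\big((w-l)t+l\psi_0\big)\,p_{Q^-_{w,k}}\big((l-w)t+l\psi_\infty\big)\\
&\times\prod_{j=1}^{k-1}\prod_{w>0}\prod_{l=0}^{w-1}
\frac{p_{K^+_{w,j}}\big((w-l)t+l\xi_j^+\big)\,p_{K^-_{w,j}}\big((l-w)t+l\xi_j^-\big)}
{p_{K^+_{w,j}}\big((w-l)t-l\xi_j^-\big)\,p_{K^-_{w,j}}\big((l-w)t-l\xi_j^+\big)}.
\end{align*}
\end{corollary}

\begin{remark}\label{misprints}
The formula printed in \cite[Theorem 4.4]{MM} has $w-lt$ for $(w-l)t$ in its first factor. It also omits the coefficient $l$ of $\xi^\pm_j$, which is present in \cite[Proposition 4.3c)]{MM}. Its signs agree with ours when $\psi_1,\psi_2$ are read there as tangent classes and $\xi_j^\pm$ as the cotangent classes above. Similarly, Proposition \ref{movingpart} corresponds to \cite[Proposition 4.3d) and Section 4.1]{MM}, with the terms of weight zero and the negative end terms with $l=0$ removed from the sums.

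Here is an independent check of the signs and coefficients. Take $\PP^3$ with weights $0,1,2,3$. Then $\pi_*f^*\cO(1)$ is a sum of eigenlines $\Lambda_0,\dots,\Lambda_3$, and $f^*v_i$ is a section of $\Lambda_i$. The ratio of generators of $\Lambda_{i+1}$ and $\Lambda_i$ is a coordinate on $P_i$, so $c_1(\Lambda_{i+1})-c_1(\Lambda_i)=h_i$. The section $f^*v_0$ trivializes $\Lambda_0$, and $f^*v_1$ trivializes $\Lambda_1$ on $D_1$, whence $h_0(h_0-h_1)=0$. By the Euler sequence, the part of weight one in $N^{vir}_\omega$ has underlying bundle $\Lambda_0\oplus\Lambda_1\oplus\Lambda_2$. Its Euler class is
\[ t(t+h_0)(t+h_0+h_1)=t(t+h_0)(t+2h_0)\cdot\frac{t+h_1}{t+h_0}, \]
and the right hand side is the product of the factors of weight one in Corollary \ref{generic}.
\end{remark}

\subsection{The contribution of an edge}

In Proposition \ref{graphs}, the space $M_\omega$ enters through the operators
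\[ \gamma\mapsto ev_{\infty*}\left(ev_0^*\gamma\cdot\psi_0^{n_1}\psi_\infty^{n_2}\cap\frac{[M_\omega]^{vir}}{e(N^{vir}_\omega)}\right) \]
from $H^*(X_a)[t,t^{-1}]$ to $H^*(X_b)[t,t^{-1}]$. Each factor of the integrand is pulled back from a single $W_j$. By Proposition \ref{fixedpart} and the compatibility of $\Delta^!$ with proper push-forward, such an operator is the composition of the correspondences
\[ X_a\leftarrow W_a\to G_a\leftarrow W_{a+1}\to\dots\to G_{b-1}\leftarrow W_b\to X_b. \]
At each step one pulls back to $W_j$, divides by the class $e(N_j)$ found in the proof of Theorem \ref{main}, and pushes forward. The classes $\psi_0^{n_1}$ and $\psi_\infty^{n_2}$ are inserted at the first and last steps. All these stacks are smooth and proper. Together with Proposition \ref{graphs}, this expresses the equivariant descendant invariants of $X$, in every genus, through those of $X^T$, the bundles $Q^\pm_{w,j}$ and the stacky variation of GIT for the subvarieties $X^{\ZZ_m}$.

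\begin{thebibliography}{ORSW}

\bibitem[B]{B} K.~Behrend, \emph{Gromov-Witten invariants in algebraic geometry}, Invent. Math. 127 (1997), 601--617.

\bibitem[BF]{BF} K.~Behrend, B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[CG]{CG} T.~Coates, A.~Givental, \emph{Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.

\bibitem[D]{D} V.~Drinfeld, \emph{On algebraic spaces with an action of $\mathbb G_m$}, arXiv:1308.2604.

\bibitem[EG]{EG} D.~Edidin, W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[F]{F} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GP]{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[K]{K} M.~Kontsevich, \emph{Enumeration of rational curves via torus actions}, in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995, 335--368.

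\bibitem[Li]{Li} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001), 509--578.

\bibitem[LS]{LS} C.-C.~M.~Liu, A.~Sheshmani, \emph{Equivariant Gromov-Witten invariants of algebraic GKM manifolds}, SIGMA 13 (2017), 048.

\bibitem[MO]{MO} D.~Maulik, A.~Okounkov, \emph{Quantum groups and quantum cohomology}, arXiv:1211.1287.

\bibitem[M]{M} Andrei Musta\c{t}\u{a}, \emph{A virtual fundamental class construction for the moduli space of $(\CC^*)^n$-equivariant morphisms}, arXiv:1409.6286.

\bibitem[MM12]{MM12} Anca Musta\c{t}\u{a}, Andrei Musta\c{t}\u{a}, \emph{The structure of a local embedding and Chern classes of weighted blow-ups}, J. Eur. Math. Soc. 14 (2012), 1739--1794.

\bibitem[MM]{MM} Anca Musta\c{t}\u{a}, Andrei Musta\c{t}\u{a}, \emph{Gromov-Witten invariants for varieties with $\CC^*$ action}, arXiv:1505.01471.

\bibitem[ORSW]{ORSW} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde, J.~A.~Wi\'sniewski, \emph{Chow quotients of $\CC^*$-actions}, arXiv:2310.18623.

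\bibitem[QR]{QR} M.~H.~Quek, D.~Rydh, \emph{Weighted blow-ups}, preprint.

\bibitem[S]{S} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, arXiv:math/0509076.

\bibitem[Te]{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000), 1--43.

\bibitem[Th]{Th} M.~Thaddeus, \emph{Complete collineations revisited}, arXiv:math/9808114.

\end{thebibliography}

\end{document}
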